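\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\oM}{\overline{M}}
\newcommand{\g}{\gamma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{proposition}{section}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Conjugate Points Only at the Boundary]{An Explicit Asymptotically
Hyperbolic Metric with Conjugate Points Only at the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by means of an explicit real-analytic metric, of the
theorem of Eptaminitakis and Graham that a non-trapping asymptotically
hyperbolic manifold without interior conjugate points can have boundary
conjugate points.
\end{abstract}

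\maketitle

\section{Introduction}

Suppose that $M$ is the interior of a smooth compact manifold with boundary
$\oM$, and that $y$ is a defining function for $\p M$. One says that a metric
$g$ on $M$ is \textit{asymptotically hyperbolic (AH)} when $y^2g$ is the
restriction of a smooth Riemannian metric on $\oM$ for which $dy$ has length
$1$ along $\p M$. The model is hyperbolic space, which in polar coordinates on
$\R^{n+1}$ has the metric $(1+r^2)^{-1}dr^2+r^2\mathring g$. Here $r=|x|$ and
$\mathring g$ is the metric of the unit sphere $\Sph^n$.

An AH manifold is \textit{non-trapping} if each unit speed geodesic $\g(t)$
eventually stays outside any given compact subset of $M$, both as $t\to\infty$
and as $t\to-\infty$. It has \textit{interior conjugate points} if some
non-trivial Jacobi field along a unit speed geodesic has two zeros. It has
\textit{boundary conjugate points} if some unit speed geodesic joining two
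points of $\p M$ carries a non-trivial Jacobi field $Y$ with $|Y(t)|_g\to0$ as
$t\to\pm\infty$. Our purpose is to give a new proof of the main result of
\cite{EG}:

\begin{theorem}\label{main}
In every dimension $n+1\geq2$ there are smooth non-trapping asymptotically
hyperbolic manifolds which have boundary conjugate points and have no interior
conjugate points.
\end{theorem}

We show that $(\R^{n+1},\frac14 g)$ is such a manifold, where
\begin{equation}\label{metric}
g=\frac{(1+2r^2)^2}{(1+r^2)^3}\,dr^2+r^2\mathring g .
\end{equation}

The theorem bears on the notion of a \textit{simple} AH manifold, introduced by
Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU} and used in recent work on
inverse problems such as \cite{EGr,HM}. Simple means non-trapping and free of
boundary conjugate points. By \cite{GGSU} and a result of Knieper \cite{Kn},
such a manifold has no interior conjugate points. Theorem~\ref{main} says that
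one cannot exchange ``boundary'' for ``interior'' in the definition.

Eptaminitakis and Graham \cite{EG}, adapting a method of Gulliver \cite{Gu},
attach an AH end to a spherical cap of critical radius. This produces a
$C^{1,1}$ example. Most of their work goes into smoothing it, which requires
control of three derivatives of the decaying Jacobi fields in a singular limit.
From \cite{EG} we take the ideas of using an $O(n+1)$-invariant metric, of
placing the boundary conjugate points on the radial geodesics, and of excluding
interior conjugate points by a positive solution of the scalar Jacobi equation.
None of the results of \cite{EG} is used.

The simplification comes from prescribing the coefficient $w$ in
$w(r)^2dr^2+r^2\mathring g$ rather than the curvature. In dimension two the
rotation field gives one solution of the Jacobi equation, and a second is
determined by a first order equation which is linear in $w$. For
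\eqref{metric} that equation has a solution which is visibly positive, and
which decays along radial geodesics. These are classical tools for surfaces of
revolution; see \cite[Chapter 7]{SST} and the treatment of Zoll surfaces in
\cite[Chapter 4]{Be}. Indeed, with $r=\sinh\rho$ our metric reads
$(1+\tanh^2\rho)^2d\rho^2+\sinh^2\rho\,\mathring g$, a hyperbolic counterpart of
the normal form used there for Zoll metrics. Since the metric is real-analytic,
there is nothing to smooth. Higher dimensions follow by symmetry, with no
further computation. In particular, the curvature of $g$ never has to be
calculated.

Section~\ref{sec:metric} contains the basic properties of $g$
(\ref{sub:metric}), a description of its geodesics (\ref{sub:geodesics}), and
the proof of Theorem~\ref{main} for $n=1$ (\ref{sub:jacobi}). In
Section~\ref{sec:higher} we deduce the general case and note that the same
proof gives infinitely many non-isometric examples in each dimension.

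\section{The Real-Analytic Metric}\label{sec:metric}

\subsection{The Metric}\label{sub:metric}

Write \eqref{metric} as $g=w^2dr^2+r^2\mathring g$, where
\begin{equation}\label{w}
w=\frac2R-\frac1{R^3},\qquad R=\sqrt{1+r^2}.
\end{equation}
Note that $0<w<2$. In Cartesian coordinates
\[
g=|dx|^2+\frac{w^2-1}{r^2}\,(x\cdot dx)^2
 =|dx|^2+\frac{1+r^2-r^4}{(1+r^2)^3}\,(x\cdot dx)^2,
\]
so $g$ is a real-analytic Riemannian metric on all of $\R^{n+1}$. It is complete
because $\int_0^\infty w\,dr=\infty$.

Compactify $\R^{n+1}$ radially to a closed ball, with defining function equal
to $y=1/r$ near the boundary. There
\[
y^2g=(rw)^2dy^2+\mathring g=\frac{(2+y^2)^2}{(1+y^2)^3}\,dy^2+\mathring g .
\]
This is a smooth metric up to $y=0$, where it equals $4\,dy^2+\mathring g$.
Hence $\frac14g$ is AH. A constant factor does not change the Levi-Civita
connection, so it has no effect on trapping or on conjugate points of either
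kind. From now on we work with $g$.

Every linear subspace of $\R^{n+1}$ is totally geodesic, being the fixed point
set of an orthogonal reflection, which is an isometry of $g$. Consequently each
geodesic $\g$ lies in a $2$-plane through the origin, namely any one containing
$\g(0)$ and $\g'(0)$. The metric induced on such a plane is \eqref{metric} with
$n=1$.

\subsection{Geodesics}\label{sub:geodesics}

For the rest of this section $n=1$, so that $g=w^2dr^2+r^2d\theta^2$. Let $K$
be the Gauss curvature and $J$ the rotation of tangent vectors by $\pi/2$. The
field $Z=\p_\theta$ is a smooth Killing field on $\R^2$ with $|Z|_g=r$. Along a
unit speed geodesic $\g:\R\to\R^2$ the unit normal $N=J\g'$ is parallel, and a
normal field $f(t)N(t)$ is a Jacobi field exactly when
\begin{equation}\label{jacobi}
f''+Kf=0 .
\end{equation}
Here and below, functions on $\R^2$ are evaluated at $\g(t)$.

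\begin{lemma}\label{clairaut}
Write $Z=s\g'+uN$ along $\g$. Then $s$ is constant, $u$ solves \eqref{jacobi},
and
\begin{equation}\label{u}
r^2=s^2+u^2,\qquad u'=1/w .
\end{equation}
In particular, $u$ has exactly one zero, and $r\to\infty$ as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
Since $Z$ is Killing, $\nabla Z$ is skew, so $\nabla Z=\lambda J$ for a smooth
function $\lambda$. Away from the origin, $e=w^{-1}\p_r$ is a unit vector with
$Je=Z/r$, and therefore
\[
\lambda r=\langle\nabla_eZ,Z\rangle_g=\tfrac12\,e(r^2)=r/w .
\]
By continuity $\lambda=1/w$ everywhere. Thus $s'\g'+u'N=\nabla_{\g'}Z=w^{-1}N$,
which gives $s'=0$ and $u'=1/w$. The relation $r^2=s^2+u^2$ restates $|Z|_g=r$.
A Killing field is a Jacobi field along every geodesic, so $u$ solves
\eqref{jacobi}. The last assertion follows from $u'>1/2$ and $r\geq|u|$.
\end{proof}

\subsection{Jacobi Fields}\label{sub:jacobi}

The following formula is the heart of the proof.

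\begin{proposition}\label{positive}
Along any unit speed geodesic, with $s$ as in Lemma~\ref{clairaut}, the
positive function
\begin{equation}\label{U}
U=\frac{2s^2}{(1+s^2)^2}\,R+\frac1{1+s^2}\,\frac1R
\end{equation}
solves the Jacobi equation \eqref{jacobi}.
\end{proposition}

\begin{proof}
Put $c=1+s^2$. By \eqref{u} we have $R=\sqrt{c+u^2}$, so the right side of
\eqref{U} is a function $F(s,u)$. From $\p_uR=u/R$ we get
\[
(1-u\p_u)R=\frac cR,\qquad (1-u\p_u)\frac1R=\frac2R-\frac c{R^3},
\]
and hence
\begin{equation}\label{key}
F-u\p_uF=\frac{2s^2}{cR}+\frac2{cR}-\frac1{R^3}=\frac2R-\frac1{R^3}=w .
\end{equation}
Together with \eqref{u}, this gives
\[
u'U-uU'=u'(F-u\p_uF)=1 .
\]
Differentiating in $t$ and using $u''=-Ku$, we find $u\,(U''+KU)=0$. Since $u$
has only one zero, $U''+KU=0$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, $n=1$]
The metric is non-trapping by Lemma~\ref{clairaut}.

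The tangential component of a Jacobi field is an affine function of $t$. So a
Jacobi field with two zeros has the form $fN$, where $f$ solves \eqref{jacobi}.
The Wronskian $f'U-fU'=U^2(f/U)'$ is constant and $U>0$, so $f/U$ is either
constant or strictly monotone. As it has two zeros, $f\equiv0$. Thus there are
no interior conjugate points.

A geodesic through the origin runs along a line and joins two antipodal
boundary points. For it $s=0$, because $Z$ vanishes at the origin. By
Proposition~\ref{positive}, $Y=R^{-1}N$ is a Jacobi field along this geodesic,
and $|Y|_g=(1+r^2)^{-1/2}\to0$ as $t\to\pm\infty$. The two endpoints are
therefore conjugate.
\end{proof}

To see where \eqref{w} comes from, consider
$w=(1+\beta)R^{-1}-\beta R^{-3}$, which for $\beta=0$ gives hyperbolic space.
The computation above shows that $F-u\p_uF=w$ is solved by
\[
F=\frac{1-\beta+(1+\beta)s^2}{c^2}\,R+\frac{\beta}{cR}.
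\]
As $\beta$ increases from $0$, the coefficient of the growing term $R$ first
vanishes when $\beta=1$ and $s=0$.

\section{Higher Dimensions}\label{sec:higher}

We use two standard facts about complete Riemannian manifolds; see
\cite[Chapters 7 and 11]{dC}.
\begin{enumerate}
\item[(a)] (Cartan--Hadamard) If the manifold is simply connected and has no
conjugate points, then every $\exp_p$ is a diffeomorphism. Hence, by the
Hopf--Rinow theorem, every geodesic segment is minimizing.
\item[(b)] (Jacobi) If $\g(t_0)$ and $\g(t_1)$ are conjugate along a geodesic
$\g$ and $t_0<t_1<t_2$, then $\g|_{[t_0,t_2]}$ is not minimizing.
\end{enumerate}

\begin{proposition}\label{minimizing}
For all $n\geq1$, every geodesic segment of $(\R^{n+1},g)$ is minimizing.
\end{proposition}

\begin{proof}
Let $\g$ be a geodesic segment from $p$ to $q$, and let $\sigma$ be a
minimizing one with the same endpoints. They lie in $2$-planes $\Sigma$ and
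$\Sigma'$ through the origin. Both planes contain the linear span of $p$ and
$q$, so there is $A\in O(n+1)$ which fixes this span pointwise and maps
$\Sigma'$ onto $\Sigma$. Then $A\circ\sigma$ is a curve in $\Sigma$ from $p$ to
$q$ with the same length as $\sigma$. By the case $n=1$ and (a), $\g$ minimizes
length among curves in $\Sigma$. So $\g$ is no longer than $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in \ref{sub:metric} that $\frac14g$ is a smooth AH metric on
$\R^{n+1}$, and that every geodesic lies in a totally geodesic plane carrying
the metric of the case $n=1$. So $g$ is non-trapping. Jacobi fields of a
totally geodesic submanifold are Jacobi fields of the ambient manifold, so the
fields $R^{-1}N$ give boundary conjugate points along the radial geodesics.
Finally, Proposition~\ref{minimizing} and (b) exclude interior conjugate
points.
\end{proof}

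We close by observing that the linearity of \eqref{key} yields further
examples. For $a>0$, replace $w$ and $F$ by
\[
w_a(r)=\tfrac12\big(w(r)+w(ar)\big),\qquad
F_a(s,u)=\tfrac12\big(F(s,u)+F(as,au)\big),
\]
and set $g_a=w_a^2dr^2+r^2\mathring g$. The function $w_a$ is analytic in $r^2$,
with $w_a(0)=1$ and $0<w_a<2$. Also $rw_a$ is smooth in $y=1/r$ up to $y=0$,
where it equals $1+a^{-1}$. Thus $(1+a^{-1})^{-2}g_a$ is a real-analytic AH
metric. Moreover $F_a>0$, $F_a-u\p_uF_a=w_a$, and $F_a(0,u)\to0$ as
$|u|\to\infty$, so the proof applies without change. Since
$w_a=1+\frac14(1+a^2)r^2+O(r^4)$, the sectional curvature of this AH metric at
the origin is $\frac12(1+a^2)(1+a^{-1})^2$, which is unbounded as $a\to\infty$.
Each AH metric has bounded curvature, so the family contains infinitely many
isometry classes in each dimension.

\end{document}
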